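\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\RK}{RK}
\DeclareMathOperator{\VK}{VK}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\Grd}{\mathcal{G}}
\newcommand*{\Hils}{\mathcal{H}}
\newcommand*{\Hilm}{\mathcal{E}}
\newcommand*{\Fred}{\mathcal{F}}
\newcommand*{\Comp}{\mathbb{K}}
\newcommand*{\Bound}{\mathbb{B}}
\newcommand*{\nc}{^{\mathrm{n}}}
\newcommand*{\dd}{\,\mathrm{d}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}

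\begin{document}

\title[Fredholm operators classify equivariant K-theory]{A short proof
that Fredholm operators classify equivariant representable K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emerson and Meyer showed that a space of Fredholm operators classifies the
equivariant K-theory of proper groupoid actions, with various support
conditions, and that for groups this space may be given the norm topology.
We give an elementary proof. A five-diagonal operator matrix turns strongly
continuous Fredholm families into norm-continuous ones, and one explicit
isometry yields both the stabilisation theorem and the required form of
Kuiper's Theorem. We also shorten the proof of their criterion for vector
bundles to generate equivariant K-theory.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Atiyah and J\"anich \cite{Atiyah,Jaenich}, the K-theory of
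a compact space consists of the homotopy classes of maps to the space of
Fredholm operators. On a non-compact space, such maps give several theories,
according to where we allow them to be non-invertible.

Heath Emerson and Ralf Meyer \cite{EM} study three such theories for a proper
action of a locally compact groupoid~\(\Grd\) on a space~\(X\), namely,
\(\RK^0_\Grd(X)\), \(\RK^0_{\Grd,Y}(X)\) and \(\K^0_\Grd(X)\). These groups
are defined through Kasparov theory and crossed products. The central result
of~\cite{EM} identifies them with homotopy classes of equivariant maps
from~\(X\) to a space~\(\Fred_\Grd\) of Fredholm operators, with arbitrary,
\(Y\)-compact and \(\Grd\)-compact support, respectively. For groupoids,
\(\Fred_\Grd\) carries a variant of the strong topology
(\cite[Theorem~3.8]{EM}). For groups, the norm topology works as well
(\cite[Theorem~3.11]{EM}). We reprove both statements under the same
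hypotheses (Theorem~\ref{the:main}).

The original proof for groupoids quotes from Jean-Louis Tu \cite{Tu} the
equivariant stabilisation theorem and a description of the Hilbert modules
over the crossed product. The norm topology is the harder part. There Emerson
and Meyer compare two long exact sequences and use that homotopy in equivariant
Kasparov theory is generated by operator homotopy and degenerate cycles, which
is usually deduced from the Kasparov product. Then they adapt the proof of
Kuiper's Theorem by Joachim Cuntz and Nigel Higson \cite{CH}. This needs a
locally uniformly continuous approximate unit, whose construction they omit.

We replace these tools by two formulas. The first is an equivariant isometry
into a sum of regular representations, built from a cut-off function and a
frame. Its components are fields of compact operators. This gives the
stabilisation theorem and identifies the crossed product, in a few lines each.
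For groups, a direct computation shows that the same isometry is
norm-continuous, so that no special approximate unit is needed.

The second formula is a five-diagonal matrix \(\Psi(F)\), canonically homotopic
to \(F\oplus1\). The operator~\(F\) enters it only through \(F^*F\), \(FF^*\),
and products with compact operators. Hence~\(\Psi\) is continuous from the
strong topology to the norm topology. It inverts the comparison map between the
two kinds of homotopy classes, once we know that \(F\oplus1\) is homotopic
to~\(F\). For this last point we keep the plan of Cuntz and Higson, but work in
a quotient algebra where~\(F\) is unitary, so that only one estimate is left.
The whole comparison uses neither K-theory nor Kasparov theory, and it does not
assume any version of Kuiper's Theorem.

Both formulas have precedents. Embeddings by cut-off functions are standard for
proper actions; the stabilisation theorem in this setting is due to Chris
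Phillips \cite{Phillips} for groups and is proved for groupoids in
\cite{Tu,Paterson}. The components of our isometry are coefficient operators as
in~\cite{Meyer}, and the frames are those of~\cite{FL}. The description of the
crossed product that we derive is known from~\cite{TXL}, which also contains
the strong Fredholm picture of \(\K^0_\Grd(X)\). The matrix~\(\Psi(F)\) combines
the Halmos dilation \cite{Halmos} with the Eilenberg swindle used by Kuiper
\cite{Kuiper}; it has the shape of the matrices in~\cite{CMV}. The closest
result that we know is due to Marina Prokhorova \cite[Theorem~1]{Prokhorova},
who makes graph continuous families of unbounded operators Riesz continuous by
multiplying them with strongly continuous unitaries. She obtains these unitaries
by trivialising a bundle with Kuiper's Theorem, and there is no group action.
Our formula is automatically equivariant. For the strong topology on Fredholm
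operators and for compact groups, see also Atiyah and Segal \cite{AS}.

As a by-product, the coefficient operators give a direct proof of the criterion
in \cite[Theorems 6.4 and~6.14]{EM} for equivariant vector bundles to generate
K-theory. It avoids primitive ideal spaces and Morita equivalence. The proof of
the main theorem does not depend on this part.

\section{Basic definitions}
\label{sec:definitions}

As in~\cite{EM}, groupoids and the spaces on which they act are locally compact,
Hausdorff and second countable, and groupoids have Haar systems. Fix a
groupoid~\(\Grd\), proper \(\Grd\)-spaces \(X\) and~\(Y\), and a continuous
equivariant map \(p\colon X\to Y\). Let \(\Gamma=\Grd\ltimes X\). This is a
proper groupoid with object space~\(X\). We write \(r,s\) for its range and
source maps and~\(\lambda^x\) for its left Haar measure on
\(\Gamma^x=r^{-1}(x)\). Since~\(\Gamma\) is proper, its full and reduced
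\(C^*\)-algebras coincide. With Le Gall's equivariant Kasparov theory
\cite{LeGall}, the three groups are
\begin{gather*}
  \RK^0_{\Grd,Y}(X)=\KK_0^{\Grd\ltimes Y}\bigl(C_0(Y),C_0(X)\bigr),\\
  \RK^0_\Grd(X)=\RK^0_{\Grd,X}(X),\qquad
  \K^0_\Grd(X)=\K_0\bigl(C^*(\Gamma)\bigr).
\end{gather*}

A closed invariant subset \(A\subseteq X\) is \emph{\(Y\)-compact} if \(p|_A\) is
proper, and \emph{\(\Grd\)-compact} if \(A=\Grd\cdot C\) for a compact set~\(C\).
Throughout, \(\Phi\) denotes one of these two families of subsets. For \(Y=X\)
and \(p=\mathrm{id}\), every closed invariant subset is \(Y\)-compact. On
\(X\times[0,1]\) we use the family of the same kind.

A \emph{module} means a countably generated \(\Grd\)-equivariant Hilbert
\(C_0(X)\)-module~\(\Hilm\). We view it as a continuous field of Hilbert
spaces~\(\Hilm_x\) with a unitary action of~\(\Gamma\). Inner products are linear
in the second variable. Operators between modules are adjointable, and
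\(\Hilm^\infty\) and \(T^\infty\) denote sums of countably many copies. An
operator~\(T\) is \emph{locally compact} if \(fT\) is compact for all
\(f\in C_c(X)\). Then \(x\mapsto\norm{T_x}\) is continuous, and~\(T\) is compact
exactly when this function vanishes at infinity.

\begin{definition}
An equivariant, locally compact operator~\(T\) is \emph{\(\Phi\)-small} if
\(\{x\mid\norm{T_x}\ge\varepsilon\}\in\Phi\) for all \(\varepsilon>0\). For the
family of \(\Grd\)-compact subsets, we say \emph{\(\Grd\)-small}. An equivariant
contraction~\(F\) is \emph{admissible} if its \emph{defects} \(1-F^*F\) and
\(1-FF^*\) are \(\Phi\)-small.
\end{definition}

We record two elementary facts for repeated use.

\begin{lemma}
\label{lem:small}
Let~\(T\) be \(\Grd\)-small and let \((R_n)\) be a bounded sequence of equivariant
operators that converges strongly to~\(0\). Then \(\norm{R_nT}\to0\).
\end{lemma}

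\begin{proof}
We have \(\norm{T_x}<\varepsilon\) outside \(\Grd\cdot C\) for some compact
set~\(C\). Over~\(C\), the operator~\(T\) agrees with a compact one, so that
\(\norm{(R_nT)_x}\to0\) uniformly there. These norms are constant on orbits.
\end{proof}

\begin{lemma}
\label{lem:lift}
Let~\(I\) be a closed ideal in a unital \(C^*\)-algebra~\(D\). Let
\(F_0,F_1\in D\) be contractions whose images in \(D/I\) are unitary and are
joined by a path of invertible elements. Then \(F_0\) and~\(F_1\) are joined by a
norm-continuous path of contractions that are unitary modulo~\(I\).
\end{lemma}

\begin{proof}
Polar decomposition gives a path of unitaries, that is, a unitary in
\(C([0,1],D/I)\). Lift it to a contraction in \(C([0,1],D)\) and join the end
points to \(F_0\) and~\(F_1\) by line segments.
\end{proof}

\section{Classification by Fredholm operators}
\label{sec:Fredholm}

We state the theorem, construct the isometry on which its proof rests, and then
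treat the two topologies in turn.

\subsection{The classifying space}

Let \(\Hils_\Grd=L^2(\Grd)\otimes\ell^2\) be the infinite multiple of the regular
representation, a continuous field of Hilbert spaces over the objects
of~\(\Grd\). Let~\(\Fred_\Grd\) be the bundle of all contractions on its fibres
that have compact defects; \(\Grd\) acts on it by conjugation. A net converges
in~\(\Fred_\Grd\) if the base points converge, the operators converge
\(^*\)-strongly, and both defects converge in norm. Here~\(\Hils_\Grd\) is viewed
as a direct summand of a trivial field. We call this the \emph{strong topology}.
If~\(\Grd\) is a group~\(G\), we write \(\Fred_G\nc\) for the same set with the
norm topology.

The \emph{support} of a map \(F\colon X\to\Fred_\Grd\) is the closure of
\(\{x\mid F_x\text{ is not unitary}\}\). Let \([X,\Fred_\Grd]_\Phi\) be the set of
continuous equivariant maps with support in~\(\Phi\), modulo homotopies of the
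same kind. Addition is direct sum, using \(\ell^2\oplus\ell^2\cong\ell^2\). Define
\([X,\Fred_G\nc]_\Phi\) likewise.

\begin{theorem}[Emerson--Meyer]
\label{the:main}
Let \(\Grd\), \(X\) and \(p\colon X\to Y\) be as in \S\ref{sec:definitions}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \([X,\Fred_\Grd]_\Phi\) is naturally isomorphic to
  \begin{itemize}
  \item \(\RK^0_\Grd(X)\) if~\(\Phi\) consists of all closed invariant subsets;
  \item \(\RK^0_{\Grd,Y}(X)\) if~\(\Phi\) consists of the \(Y\)-compact ones;
  \item \(\K^0_\Grd(X)\) if~\(\Phi\) consists of the \(\Grd\)-compact ones.
  \end{itemize}
\item If~\(\Grd\) is a group~\(G\), then the canonical map
  \([X,\Fred_G\nc]_\Phi\to[X,\Fred_G]_\Phi\) is an isomorphism in all three cases.
\end{enumerate}
\end{theorem}

The pull-back of~\(\Hils_\Grd\) to~\(X\) is the module
\(\Hils=L^2(\Gamma)^\infty\), where \(L^2(\Gamma)\) has the fibres
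\(L^2(\Gamma^x,\lambda^x)\) and~\(\Gamma\) acts by left translation. On a trivial
field, operators are bounded \(^*\)-strongly continuous functions, and the locally
compact ones are those that are norm-continuous with compact values. So a
continuous equivariant map \(X\to\Fred_\Grd\) is the same as an equivariant
contraction on~\(\Hils\) with locally compact defects.

\subsection{An isometry into the regular representation}

For \(f\in C_c(X)\), put
\[
  \mu(f)(x)=\int_{\Gamma^x} f(s\gamma)\dd\lambda^x(\gamma).
\]
This function is continuous because~\(\Gamma\) is proper. It is invariant and
vanishes outside \(\Grd\cdot\supp f\), hence it is bounded. For a compactly
supported section~\(\eta\) of a module~\(\Hilm\), define the \emph{coefficient
operator}
\begin{equation}
  \label{eq:coefficient}
  k_\eta\colon\Hilm\to L^2(\Gamma),\qquad
  (k_\eta\xi)(\gamma)=\langle\gamma\cdot\eta(s\gamma),\xi\rangle
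  \quad\text{for \(\xi\in\Hilm_x\), \(\gamma\in\Gamma^x\).}
\end{equation}
It is equivariant, and the Cauchy--Schwarz inequality gives
\begin{equation}
  \label{eq:estimate}
  \norm{(k_\eta)_x}^2\le\mu\bigl(\langle\eta,\eta\rangle\bigr)(x).
\end{equation}
For \(f\in C_c(X)\), the section
\(\gamma\mapsto\overline{f(r\gamma)}\,\gamma\cdot\eta(s\gamma)\) of \(r^*\Hilm\)
has compact support by properness. A partition of unity approximates it uniformly,
with supports in a fixed compact set, by finite sums of sections
\(h(\gamma)\zeta(r\gamma)\) with \(h\in C_c(\Gamma)\), \(\zeta\in\Hilm\). Thus
\(fk_\eta\) is a norm limit of sums of rank-one operators
\(\xi\mapsto\overline{h}\langle\zeta,\xi\rangle\). So~\(k_\eta\) is adjointable
and locally compact, and it is \(\Grd\)-small by~\eqref{eq:estimate}.

\begin{lemma}
\label{lem:isometry}
Every module~\(\Hilm\) has a sequence of coefficient operators~\(k_n\) such that
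\(\kappa=(k_n)_{n\ge1}\colon\Hilm\to\Hils\) is an adjointable isometry.
If~\(\Grd\) is a group~\(G\) and \(\Hilm=\Hils=C_0(X,\Hils_G)\), we can arrange
that \(x\mapsto\kappa_x\) is norm-continuous.
\end{lemma}

\begin{proof}
Choose a sequence of non-negative functions \(b_i\in C_c(X)\) without common zero,
scaled so that \(\mu(b_i^2)\le2^{-i}\). Then \(\rho=\sum_i\mu(b_i^2)\) is
continuous, invariant and strictly positive, and the functions
\(c_i=b_i/\sqrt\rho\) satisfy \(\sum_i\mu(c_i^2)=1\).

Forgetting the action, \(\Hilm\) is a direct summand of \(C_0(X,\ell^2)\) by
Kasparov's Stabilisation Theorem (\cite[Theorem~13.6.2]{Blackadar}). Projecting the
constant basis vectors to~\(\Hilm\), we get bounded continuous sections~\(e_j\) with
\(\sum_j\abs{\langle e_j(x),\xi\rangle}^2=\norm\xi^2\) for all \(\xi\in\Hilm_x\).
Let \((k_n)\) enumerate the operators \(k_{c_ie_j}\). For \(\xi\in\Hilm_x\),
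\[
  \sum_n\norm{k_n\xi}^2
  =\sum_i\int c_i(s\gamma)^2\sum_j
    \abs{\langle e_j(s\gamma),\gamma^{-1}\xi\rangle}^2\dd\lambda^x(\gamma)
  =\norm\xi^2.
\]
For a section \(\xi\in\Hilm\), this series converges uniformly on~\(X\) by Dini's
Theorem. So~\(\kappa\) is an isometry into~\(\Hils\). Its adjoint is
\((\zeta_n)\mapsto\sum k_n^*\zeta_n\), which is contractive on finite sequences and
therefore extends to~\(\Hils\).

In the group case, let \((e_j)\) be a constant orthonormal basis of~\(\Hils_G\).
The components of \(\kappa_x\xi\) are the functions
\(g\mapsto c_i(g^{-1}x)\langle ge_j,\xi\rangle\). The same computation now gives
\[
  \norm{\kappa_x-\kappa_y}^2
  =\sum_i\int_G\abs{c_i(g^{-1}x)-c_i(g^{-1}y)}^2\dd g
  =2-2\sum_i\int_G c_i(g^{-1}x)c_i(g^{-1}y)\dd g.
\]
By Fatou's Lemma, this tends to~\(0\) for \(y\to x\).
\end{proof}

Let~\(D\) be the \(C^*\)-algebra of equivariant operators on~\(\Hils\), and let
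\(J=J(X)\) be the closed ideal of \(\Grd\)-small operators in~\(D\).

\begin{corollary}
\label{cor:stable}
There is an equivariant unitary \(\Hilm\oplus\Hils\cong\Hils\) for every
module~\(\Hilm\), and \(J\cong C^*(\Gamma)\otimes\Comp(\ell^2)\).
\end{corollary}

\begin{proof}
Lemma~\ref{lem:isometry} gives \(\Hils\cong\Hilm\oplus\Hilm'\). Hence
\(\Hils\cong\Hils^\infty\cong\Hilm^\infty\oplus(\Hilm')^\infty\), and this
absorbs~\(\Hilm\).

The operators~\(k_\eta\) on \(L^2(\Gamma)\) with \(\eta\in C_c(\Gamma)\) have the
kernels \(\overline{\eta(\gamma^{-1}\delta)}\). They are the convolution operators
of the regular representation, so that their closure is \(C^*(\Gamma)\). This
closure consists of \(\Grd\)-small operators, and by~\eqref{eq:estimate} it
contains~\(k_\eta\) for every compactly supported section~\(\eta\) of
\(L^2(\Gamma)\). Conversely, let~\(T\) be a \(\Grd\)-small operator on
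\(L^2(\Gamma)\). Lemmas \ref{lem:isometry} and~\ref{lem:small} give
\(T=\sum k_n^*k_nT\) in norm. Since \(k_\eta T=k_{T^*\eta}\), we get
\(T\in C^*(\Gamma)\). Finally, each element of~\(J\) is the norm limit of its finite
matrix corners, again by Lemma~\ref{lem:small}.
\end{proof}

\subsection{Proof for groupoids}

We identify the multiplicity space~\(\ell^2\) with \(L^2[0,1]\) and use the
rescaling of Dixmier and Douady \cite{DD}. For \(0<t\le1\), let~\(v_t\) be the
isometry of \(L^2[0,1]\) onto \(L^2[0,t]\) given by
\((v_tf)(\tau)=t^{-1/2}f(\tau/t)\). Put
\[
  \sigma_t(F)=1+v_t(F-1)v_t^*,\qquad \sigma_0(F)=1.
\]
Abbreviate \(v=v_{1/2}\) and \(\sigma=\sigma_{1/2}\), and choose an isometry~\(w\) of
the multiplicity space with \(vv^*+ww^*=1\). Then \(\sigma(F)=vFv^*+ww^*\) is a copy
of \(F\oplus1\). It is also a copy of \(F\oplus1\oplus\dotsb\), with finitely or
countably many summands, because~\(w\) has infinite-dimensional range.

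\begin{lemma}
\label{lem:strong}
The set \([X,\Fred_\Grd]_\Phi\) agrees with the set of homotopy classes of
admissible operators on~\(\Hils\), where a homotopy is an admissible operator over
\(X\times[0,1]\). If \(F\in D\) is admissible and \(u,u'\in D\) are unitary, then
\(u\sigma(F)u'\) is homotopic to~\(F\).
\end{lemma}

\begin{proof}
Maps with support in~\(\Phi\) are admissible. Conversely, for admissible~\(F\), let
\(F'=Ff(F^*F)\) with \(f(t)=\max(t,1/2)^{-1/2}\). This contraction is unitary
wherever both defects of~\(F\) have norm less than \(1/2\), so that its support
belongs to~\(\Phi\). As \(F'-F\) is \(\Phi\)-small, the segment from~\(F\) to~\(F'\)
is admissible. It is constant wherever~\(F\) is unitary. Applying this over~\(X\)
and over \(X\times[0,1]\) proves the first claim.

The family~\(v_t\) is \(^*\)-strongly continuous, and \(v_t^*\to0\) strongly for
\(t\to0\). So \(\sigma_t(F)\) is \(^*\)-strongly continuous for \(t\in[0,1]\). For
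\(t>0\), its defects are those of~\(F\), conjugated by~\(v_t\). Thus
\(\sigma_t(F)\) for \(t\in[1/2,1]\) joins \(\sigma(F)\) to~\(F\), and
\(\sigma_t(u)\sigma(F)\sigma_t(u')\) for \(t\in[0,1]\) joins \(\sigma(F)\) to
\(u\sigma(F)u'\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}(a)}]
The first case is contained in the second, so let~\(\Phi\) be the family of
\(Y\)-compact subsets. We normalise Kasparov cycles for \(\RK^0_{\Grd,Y}(X)\) in the
usual way (compare \cite[\S6.3]{Tu} and \cite[\S3.3]{EM}). On the essential part of
a cycle, \(f\in C_0(Y)\) acts by multiplication with \(f\circ p\). Let~\(c\) be a
cut-off function on~\(Y\): it is continuous and non-negative,
\(\int c(g^{-1}y)\dd g=1\) for the Haar system of~\(\Grd\), and
\((g,y)\mapsto f(y)c(g^{-1}y)\) has compact support for \(f\in C_c(Y)\). By the last
property and almost invariance, the equivariant operator
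\[
  x\mapsto\int c\bigl(g^{-1}p(x)\bigr)\,gF_{g^{-1}x}g^{-1}\dd g
\]
differs from the operator~\(F\) of the cycle by a compact operator after
multiplication with \(f\circ p\). Take its self-adjoint part and truncate the
spectrum to \([-1,1]\). These steps preserve the class, apply to homotopies, and fix
cycles that are already normalised. An equivariant operator~\(T\) is \(\Phi\)-small
exactly when \((f\circ p)T\) is compact for all \(f\in C_0(Y)\). Therefore,
\(\RK^0_{\Grd,Y}(X)\) consists of the homotopy classes of admissible operators
\(\Hilm^+\to\Hilm^-\) between arbitrary modules.

Viewing a map to~\(\Fred_\Grd\) as such an operator defines a natural additive map
\([X,\Fred_\Grd]_\Phi\to\RK^0_{\Grd,Y}(X)\). If we add the identity on~\(\Hils\) to
a cycle, Corollary~\ref{cor:stable} turns it into an admissible operator
on~\(\Hils\). If we do this to a Kasparov homotopy between \(F_0,F_1\in D\), we get
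an admissible homotopy between \(u_0\sigma(F_0)u_0'\) and \(u_1\sigma(F_1)u_1'\) for
some unitaries \(u_i,u_i'\in D\). So our map is surjective and injective by
Lemma~\ref{lem:strong}.

Now let~\(\Phi\) be the family of \(\Grd\)-compact subsets. The admissible elements
of~\(D\) are the contractions that are unitary modulo~\(J\). We have
\(M_n(D)\cong D\) and \(M_n(D/J)\cong D/J\) via \(\Hils^n\cong\Hils\). Moreover,
\(\K_*(D)=0\) because \(a\oplus a^\infty\cong a^\infty\) for any projection or
unitary~\(a\). Hence the index map
\[
  \K_1(D/J)\to\K_0(J)\cong\K^0_\Grd(X)
\]
is invertible. Every class in \(\K_1(D/J)\) comes from a unitary in \(D/J\) and thus
from an admissible operator. The index is natural and additive, and it is homotopy
invariant because \(J(X\times[0,1])=C([0,1],J)\). If \(F_0\) and~\(F_1\) have the
same index, then \(F_0\oplus1_n\) and \(F_1\oplus1_n\) are joined by a path of
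invertible matrices over \(D/J\) for some \(n\ge1\). Hence \(\sigma(F_0)\) and
\(\sigma(F_1)\) are homotopic by Lemma~\ref{lem:lift}, and so are \(F_0\)
and~\(F_1\) by Lemma~\ref{lem:strong}.
\end{proof}

\subsection{Passing to the norm topology}

Let~\(\Grd\) be a group~\(G\). The second part of Theorem~\ref{the:main} follows from
two propositions.

\begin{proposition}
\label{pro:Psi}
There are equivariant maps \(\Psi_t\colon\Fred_G\to\Fred_G\) for \(t\in[0,1]\) that
send unitaries to unitaries, such that
\begin{itemize}
\item \((t,F)\mapsto\Psi_t(F)\) is continuous both as a map
  \([0,1]\times\Fred_G\to\Fred_G\) and as a map
  \([0,1]\times\Fred_G\nc\to\Fred_G\nc\);
\item \(\Psi_0=\sigma\), and \(\Psi=\Psi_1\) is continuous as a map
  \(\Fred_G\to\Fred_G\nc\).
\end{itemize}
\end{proposition}

\begin{proposition}
\label{pro:Kuiper}
Let \(F\colon X\to\Fred_G\nc\) be continuous and equivariant, with support~\(A\).
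Then \(F\) and \(\sigma(F)\) are joined by an equivariant homotopy
\(X\times[0,1]\to\Fred_G\nc\) with support in \(A\times[0,1]\).
\end{proposition}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}(b)}]
By Proposition~\ref{pro:Psi}, \(\Psi\) induces a map
\([X,\Fred_G]_\Phi\to[X,\Fred_G\nc]_\Phi\), and its two composites with the
canonical map are induced by~\(\sigma\). They are identity maps by
Lemma~\ref{lem:strong} and Proposition~\ref{pro:Kuiper}.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{pro:Psi}}]
The Halmos dilation of a contraction~\(T\) is the unitary
\[
  \Theta(T)=\begin{pmatrix}T&-(1-TT^*)^{1/2}\\(1-T^*T)^{1/2}&T^*\end{pmatrix}.
\]
Note that \(\Theta(1)=1\). Put \(F_t=1-t+tF\) and define operators on
\(\Hils_G^\infty\) by
\begin{align*}
  U_t&=\Theta(F_t)\oplus\Theta(F_t)\oplus\Theta(F_t)\oplus\dotsb,\\
  M_t&=F\oplus\Theta(F_t^*)\oplus\Theta(F_t^*)\oplus\dotsb,\\
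  \Psi_t(F)&=U_t^*M_t.
\end{align*}
The blocks of \(U_t\) and~\(M_t\) are offset by one place. We have
\(\Psi_0(F)=F\oplus1\oplus1\oplus\dotsb\), and we identify \(\Hils_G^\infty\)
with~\(\Hils_G\) by a unitary of the multiplicity spaces that turns this into
\(\sigma(F)\).

Since~\(U_t\) is unitary, \(\Psi_t(F)\) is a contraction with the defects
\[
  (1-F^*F)\oplus0\qquad\text{and}\qquad U_t^*\bigl((1-FF^*)\oplus0\bigr)U_t.
\]
So it belongs to~\(\Fred_G\), and it is unitary if~\(F\) is. Products, adjoints,
continuous functional calculus and \(T\mapsto T^\infty\) are equivariant, and on
bounded sets they are continuous both in norm and \(^*\)-strongly. Furthermore, the
product of a bounded \(^*\)-strongly continuous family and a norm-continuous family
of compact operators, in either order, is norm-continuous. This proves the first
assertion.

For \(t=1\), the tridiagonal matrices \(U_1\) and~\(M_1\) have \emph{the same
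diagonal}
\[
  \Delta=F\oplus F^*\oplus F\oplus F^*\oplus\dotsb.
\]
Write \(U_1=\Delta+B\) and \(M_1=\Delta+C\). Up to sign, the non-zero entries of
\(B\) and~\(C\) are the square roots of the two defects of~\(F\). They are compact
and depend norm-continuously on \(F\in\Fred_G\). In
\[
  \Psi(F)=\Delta^*\Delta+\Delta^*C+B^*\Delta+B^*C,
\]
the first term is diagonal with entries \(F^*F\) and \(FF^*\), which are
norm-continuous on~\(\Fred_G\) by definition. Every product in the other terms has an
entry of \(B^*\) or~\(C\) as a factor and is therefore norm-continuous as well. Only
five diagonals are non-zero, and only finitely many different functions of~\(F\)
occur as entries. Hence \(\Psi(F)\) is a norm-continuous function of
\(F\in\Fred_G\).
\end{proof}

Let \(D\nc\subseteq D\) be the \(C^*\)-algebra of bounded, norm-continuous,
equivariant maps \(X\to\Bound(\Hils_G)\). It contains all operators on the
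multiplicity space, such as \(v\) and~\(w\). Proposition~\ref{pro:Kuiper} needs one
estimate, which we prove last.

\begin{lemma}
\label{lem:sparse}
For every \(R\in D\nc\), there are isometries \(S,T\in D\nc\) with
\(\norm{T^*RS}<1\).
\end{lemma}

\begin{proof}[Proof of Proposition~\textup{\ref{pro:Kuiper}}]
Let \(I\subseteq D\nc\) be the ideal of maps that have compact values and vanish
outside~\(A\). The contractions in~\(D\nc\) that are unitary modulo~\(I\) are exactly
the continuous equivariant maps \(X\to\Fred_G\nc\) with support in~\(A\). Let~\(u\)
be the image of~\(F\) in \(Q=D\nc/I\). Write \(\sim\) for the relation of being
joined by a path of invertible elements of~\(Q\). By Lemma~\ref{lem:lift}, it
suffices to prove \(u\sim\sigma(u)\).

If \(a,b\in Q\) are isometries with \(\norm{a^*b}<1\), then \(b=qa\) for some
\(q\sim1\). Indeed, \(1+tba^*\) and \(1+tab^*\) are invertible for \(t\in[0,1]\)
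because \(1+ta^*b\) and \(1+tb^*a\) are, and
\[
  (1+ba^*)a=a+b=(1+ab^*)b.
\]
Take \(S\) and~\(T\) from Lemma~\ref{lem:sparse} for \(R=v^*Fv\). Since \(v^*w=0\),
the preceding observation applies to any two neighbours in the list of isometries
\[
  uw,\qquad uvS,\qquad vT,\qquad w.
\]
So there is \(q\sim1\) with \(quw=w\). With respect to \(1=vv^*+ww^*\), this says that
\[
  qu=\begin{pmatrix}y&0\\z&1\end{pmatrix}
    =\begin{pmatrix}y&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z&1\end{pmatrix}
\]
with \(y,z\in Q\). Thus~\(y\) is invertible, and scaling~\(z\) to~\(0\) gives
\(u\sim\sigma(y)\).

The isometries \(v\) and~\(v^2\) both have range orthogonal to~\(w\). Each is joined
to~\(w\) by a rotation, so that there is a path of isometries~\(a_t\) from~\(v\)
to~\(v^2\). The path \(1+a_t(y-1)a_t^*\) shows that
\(\sigma(y)\sim\sigma(\sigma(y))\). Since~\(\sigma\) preserves~\(\sim\), we conclude
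that
\[
  u\sim\sigma(y)\sim\sigma(\sigma(y))\sim\sigma(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:sparse}}]
Let \(\kappa=(k_n)\in D\nc\) be the isometry of Lemma~\ref{lem:isometry}. Let
\(\iota_j\colon L^2(\Gamma)\to\Hils\) be the inclusion of the \(j\)th summand, and
put \(R_{ji}=\iota_j^*R\iota_i\). Since the~\(k_n\) are \(G\)-small and
\(\iota_j^*\to0\) strongly, Lemma~\ref{lem:small} gives
\[
  \lim_{j\to\infty}\norm{R_{ji}k_n}=0,\qquad
  \lim_{i\to\infty}\norm{k_m^*R_{ji}}=0,
\]
where the other indices are fixed; take adjoints for the second limit. So we can
choose \(i_1<j_1<i_2<j_2<\dotsb\), in this order, such that
\[
  \norm{R_{j_mi_n}k_n}\le2^{-m-n-1}\quad\text{for \(n\le m\)},\qquad
  \norm{k_m^*R_{j_mi_n}}\le2^{-m-n-1}\quad\text{for \(m<n\)}.
\]
Define \(S=\sum_n\iota_{i_n}k_n\) and \(T=\sum_m\iota_{j_m}k_m\). Each of these
strongly convergent sums is the product of an isometry of the multiplicity space
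with~\(\kappa\). So \(S\) and~\(T\) are isometries in~\(D\nc\). As
\(\norm{k_n}\le1\),
\[
  \norm{T^*RS}\le\sum_{m,n\ge1}\norm{k_m^*R_{j_mi_n}k_n}\le\frac12.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{the:main}.

\begin{remark}
If~\(F\) is unitary, then \(U_1=M_1\) and \(\Psi(F)=1\). Hence the two propositions,
with \(A=\emptyset\), deform any norm-continuous equivariant map from~\(X\) to the
unitary group of~\(\Hils_G\) to the constant map~\(1\), through maps of the same kind.
For the trivial group and spheres~\(X\), this is Kuiper's Theorem that the homotopy
groups of the unitary group vanish.
\end{remark}

\section{Application to equivariant vector bundles}
\label{sec:bundles}

We return to a general groupoid~\(\Grd\). All vector bundles in this section are
equivariant. We give them invariant inner products by averaging and treat them as
modules. The range of a locally compact projection in~\(D\) is a vector bundle, and
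every vector bundle arises in this way by Lemma~\ref{lem:isometry}.

Let \(X_1\subseteq X_2\subseteq\dotsb\) be \(\Grd\)-compact subsets whose interiors
cover~\(X\). By Corollary~\ref{cor:stable}, \(\varprojlim J(X_n)\) is the
\(\sigma\)-\(C^*\)-algebra \(\varprojlim C^*(\Grd\ltimes X_n)\otimes\Comp(\ell^2)\)
considered in~\cite{EM}. The equivalence of (1) and~(3) below is the criterion in
\cite[Theorem~6.14]{EM}. The use of the Stone--Weierstra\ss{} Theorem for matrix
coefficients is classical; see \cite{Bos,Trentinaglia} for related results on
groupoids.

\begin{theorem}
\label{the:bundles}
The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item for every \(x\in X\), every irreducible representation of the
  stabiliser~\(\Gamma_x^x\) occurs in the fibre at~\(x\) of some vector bundle
  on~\(X\);
\item \(\Hils\) is a direct sum of countably many vector bundles;
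\item \(\varprojlim J(X_n)\) has an approximate unit that is a sequence of
  projections.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and fix~\(x\). Consider the functions \(k_\eta\xi\in C_c(\Gamma^x)\)
in~\eqref{eq:coefficient}, where~\(\eta\) is a compactly supported section of some
vector bundle~\(V\) and \(\xi\in V_x\). They form a \(^*\)-algebra under pointwise
operations because we can add, tensor and conjugate vector bundles. The trivial
bundle gives all \(f\circ s\) with \(f\in C_c(X)\). These have no common zero and
separate arrows with different sources. If \(\gamma\ne\delta\) in~\(\Gamma^x\) have
the same source, then \(\delta\gamma^{-1}\in\Gamma_x^x\) acts non-trivially on
some~\(V_x\), by (1) and the Peter--Weyl Theorem. So \(\gamma\) and~\(\delta\) are
separated as well. Our algebra is therefore uniformly dense in \(C_0(\Gamma^x)\).
Multiplying by functions \(f\circ s\) to control supports, we see that it is dense in
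\(L^2(\Gamma^x)\).

A submodule that is dense in each fibre is dense, and~\(\Hils\) is separable. So there
is a sequence of vector bundles~\(V_n\) and equivariant contractions
\(t_n\colon V_n\to\Hils\) whose ranges span a dense submodule. Now we use the argument
of Mingo and Phillips \cite{MP}. Repeat each pair \((V_n,t_n)\) infinitely often, let
\(\Hilm=\bigoplus V_n\), and define
\[
  T\colon\Hilm\to\Hils\oplus\Hilm,\qquad
  (\xi_n)\mapsto\Bigl(\sum 2^{-n}t_n\xi_n,\ (4^{-n}\xi_n)\Bigr).
\]
Placing \(2^m\xi\) in a summand with \((V_m,t_m)=(V_n,t_n)\) and letting
\(m\to\infty\), we find \((t_n\xi,0)\) in the closure of the range of~\(T\). This
closure thus contains \(\Hils\oplus0\), and then all of \(\Hils\oplus\Hilm\). The
range of~\(T^*\) contains all finite sequences. Since \(T\) and~\(T^*\) have dense
range, \(\abs{T}\xi\mapsto T\xi\) extends to a unitary
(\cite[Proposition~3.8]{Lance}), which is equivariant. Hence
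\(\Hilm\cong\Hils\oplus\Hilm\cong\Hils\), and (2) holds.

Given (2), the projections~\(p_N\) onto the first~\(N\) summands are locally compact
and converge strongly to~\(1\). They form an approximate unit in each \(J(X_n)\) by
Lemma~\ref{lem:small}. This is (3).

Given (3), the ranges of the projections are vector bundles, and the projections
converge strongly to~\(1\) on each~\(\Hils_x\). So it remains to find a given
irreducible representation \((W,\pi)\) of~\(\Gamma_x^x\) in \(L^2(\Gamma^x)\). Take
\(0\ne\xi_0\in W\), extend \(h\mapsto\pi(h)\xi_0\) to a function
\(\varphi\in C_c(\Gamma^x,W)\), and average over~\(\Gamma_x^x\) to make~\(\varphi\)
equivariant. Then \(\xi\mapsto\langle\varphi(\cdot),\xi\rangle\) is a non-zero
intertwiner.
\end{proof}

For a closed invariant subset~\(A\), let \(\VK^0_\Grd(X,A)\) be the group of pairs of
vector bundles on~\(X\) with an isomorphism over~\(A\), up to isomorphism and addition
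of pairs for which the isomorphism extends to one over~\(X\). Let
\(\RK^0_\Grd(X,A)=\RK^0_{\Grd,X}(X\setminus A)\). The groups in degree \(-n\) are
those of the pair \((X\times S^n,X\times\{\star\}\cup A\times S^n)\). The remaining
step is standard K-theory, and we take it as in \cite[Theorem~6.4]{EM}.

\begin{corollary}
If~\(X\) is \(\Grd\)-compact and satisfies the conditions of
Theorem~\textup{\ref{the:bundles}}, then \(\VK^*_\Grd(X,A)\cong\RK^*_\Grd(X,A)\) for
all closed invariant subsets~\(A\).
\end{corollary}

\begin{proof}
Condition (2) passes to \(X\times S^n\), so that it suffices to treat degree~\(0\).
Restriction \(J\to J(A)\) is surjective with kernel \(I=J(X\setminus A)\). Vector
bundles correspond to projections \(e\in J\), and their morphisms over \(X\) and~\(A\)
to elements of \(e'Je\) and \(e'(J/I)e\). Every projection in~\(J\) is equivalent to
one in some unital corner \(p_NJp_N\). Hence \(\VK^0_\Grd(X,A)\) is the inductive
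limit of the relative \(\K_0\)-groups of \(p_NJp_N\) with respect to the ideals
\(p_NIp_N\). By excision (\cite[Theorem~5.4.2]{Blackadar}), these groups are
\(\K_0(p_NIp_N)\). Their limit is \(\K_0(I)=\K^0_\Grd(X\setminus A)\). This agrees
with \(\RK^0_\Grd(X,A)\) by Theorem~\ref{the:main}, because \(X\)-compact and
\(\Grd\)-compact subsets of \(X\setminus A\) are the same.
\end{proof}

\section{Conclusion}

The comparison of the strong and norm topologies splits into two independent parts. Up
to adding an identity operator, it is the formula in Proposition~\ref{pro:Psi}, which
involves neither the space~\(X\) nor properness. Removing the identity operator is a
statement of Kuiper type. Here properness enters only through the norm-continuous
isometry of Lemma~\ref{lem:isometry}, the same one that gives the theorem for
groupoids. Neither part enlarges supports, which is why one argument covers all three
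K-theory groups.

\end{document}
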